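\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{setup}[thm]{Set up}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tower}{tower}

\begin{document}

\title{Distortion of subgroups in higher dimensional graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a $d$--manifold glued from products of hyperbolic manifolds and tori, with undistorted blocks. We compute the distortion of every clean subgroup of $\pi_1(N)$ from a matrix valued spirality. For $d=3$ this covers all finitely generated subgroups, and it contains the theorems of Nguyen and Nguyen--Sun on non-geometric $3$--manifolds. In general the possible functions are $n,\dots,n^{d-1}$, $e^{n},\dots,e^{n^{d-2}}$ and $e^{e^n}$. For $d\ge4$ each nonlinear one is realized by a separable closed surface subgroup. When the hyperbolic factors have dimension at most three, we bound the distortion of every finitely generated subgroup by the tower function. A genus two surface in a $4$--manifold attains this bound.
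\end{abstract}

\maketitle

\section{Introduction}

If $H\le G$ are finitely generated groups, an element of $H$ has two word lengths. The gap between them is recorded by the \emph{distortion}
\[
\Delta_H^G(n)=\max\{\,|h|_H : h\in H,\ |h|_G\le n\,\}.
\]
This function is completely known for $3$--manifold groups. We ask what becomes of the answer when the dimension is allowed to grow.

\begin{prob}
Let $N$ be a manifold of any dimension assembled from products of hyperbolic manifolds and tori. Which functions arise as the distortion of a surface subgroup, or of another finitely generated subgroup, of $\pi_1(N)$? Which invariant of the subgroup decides between them?
\end{prob}

In dimension three, Hruska--Nguyen \cite{HN19} treated horizontal surfaces in graph manifolds. Nguyen \cite[Theorem~1.2]{Ngu19} then proved that a clean surface in a non-geometric $3$--manifold has distortion $n$, $n^2$, $e^n$ or $e^{e^n}$. Nguyen--Sun \cite[Theorem~1.4]{NS20} extended this to all finitely generated subgroups. The answer is read from the almost fiber part and its spirality. Spirality is a homomorphism to $\mathbb Q^\times$ which detects separability, by work of Rubinstein--Wang \cite{RW98}, Liu \cite{Liu17} and Sun \cite{Sun20}. A scalar invariant of the same kind gives the list $n,n^2,e^n$ for linearly growing free-by-cyclic groups \cite{Ngu26}.

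We work with \emph{block manifolds} (Definition~\ref{def:block}). These are the extended graph manifolds of Frigerio--Lafont--Sisto \cite{FLS15} in which the blocks are undistorted and no gluing matches two nontrivial fibers exactly. Every non-geometric $3$--manifold is finitely covered by one.

A finitely generated subgroup $H$ of $\pi_1(N)$ splits into pieces, each lying in a block. Roughly, $H$ is \emph{clean} if each piece is vertical, horizontal or fibered, and the normal directions of two adjacent pieces either agree or are independent (Definitions~\ref{def:pieces} and~\ref{def:clean}). The \emph{almost fiber part} of a clean subgroup is a finite graph $\Phi(H)$. To a component $\Phi$ we attach a matrix group $\Lambda_\Phi$, its \emph{spirality group}. This group is \emph{distal} if all its eigenvalues have modulus one. Its \emph{degree} is the largest $k$ with $J^k\neq0$, where $J$ is the radical of the algebra that it spans.

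\begin{thm}[Distortion of clean subgroups]\label{thm:main}
Let $N$ be a block manifold of dimension $d\ge3$, and let $H$ be a clean subgroup of $G=\pi_1(N)$. Then $\Delta_H^G$ is equivalent to the largest of $n$ and the following functions $\delta_\Phi$, where $\Phi$ runs over the components of $\Phi(H)$.
\begin{enumerate}
\item If $\Phi$ has a fibered piece and $\Lambda_\Phi$ is not distal, then $\delta_\Phi(n)=e^{e^n}$.
\item If $\Phi$ has a fibered piece and $\Lambda_\Phi$ is distal of degree $k$, then $\delta_\Phi(n)=e^{n^{k+1}}$.
\item If $\Phi$ has an edge but no fibered piece, then $\delta_\Phi(n)=e^n$ when $\Lambda_\Phi$ is not distal, and $\delta_\Phi(n)=n^{k+2}$ when $\Lambda_\Phi$ is distal of degree $k$.
\item Otherwise $\delta_\Phi(n)=n$.
\end{enumerate}
The degree always satisfies $0\le k\le d-3$.
\end{thm}

When $d=3$, every finitely generated subgroup has a clean subgroup of index at most two, and Theorem~\ref{thm:main} becomes the two theorems of \cite{Ngu19,NS20} quoted above (Section~\ref{sec:dim3}). We do not use those theorems in the proof. In higher dimensions the list is longer, and separability no longer rules out any entry.

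\begin{thm}\label{thm:realize}
Let $d\ge4$, and let $f$ be one of
\[
n^2,\dots,n^{d-1},\qquad e^{n},e^{n^2},\dots,e^{n^{d-2}},\qquad e^{e^n}.
\]
There are a closed nonpositively curved block $d$--manifold $N$ and a clean, separable, closed surface subgroup of $\pi_1(N)$ with distortion $f$.
\end{thm}

The double exponential ceiling of dimension three also disappears, and we determine what replaces it. Put $\tower(0)=1$ and $\tower(n+1)=2^{\tower(n)}$.

\begin{thm}\label{thm:tower}
Let $N$ be a block manifold whose hyperbolic factors have dimension at most three. Every finitely generated subgroup of $\pi_1(N)$ has distortion at most $\tower(n)$. For each $d\ge4$, this bound is attained by a closed surface subgroup of genus two, with $N$ closed, nonpositively curved and of dimension $d$.
\end{thm}

The surface in Theorem~\ref{thm:tower} fails the condition on pieces in the definition of clean. The condition on normal directions cannot be removed either.

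\begin{thm}\label{thm:sqrt}
There are a closed nonpositively curved block $5$--manifold $N$ and a finitely generated subgroup of $\pi_1(N)$, all of whose pieces are horizontal, with distortion $e^{\sqrt n}$.
\end{thm}

We do not classify the distortion of subgroups that are not clean.

Our upper bounds follow the height of a path above the subgroup as the path crosses successive tori. This method is due to Hruska--Nguyen and Nguyen \cite{HN19,Ngu19}, with a precursor in Woodhouse \cite{Woo16}. The principle that only the almost fiber part matters comes from \cite{Ngu19,NS20}. Here heights are vectors, and one must decide which of their coordinates create distortion and how fast these can grow. Our lower bounds use stable lengths in place of the spiral paths of those papers. Feeding one exponential into another, as in Theorem~\ref{thm:tower}, is an idea found in Mitra \cite{Mit98} and Barnard--Brady--Dani \cite{BBD07}. General $\mathrm{CAT}(0)$ groups admit much larger distortion \cite{DR13}.

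\subsection{Overview}
Section~\ref{sec:prelim} collects facts on matrix groups and hyperbolic manifolds. Section~\ref{sec:clean} defines clean subgroups and their spirality groups, and Section~\ref{sec:heights} studies heights. Theorem~\ref{thm:main} is proved in Section~\ref{sec:distortion}, Theorem~\ref{thm:realize} in Section~\ref{sec:examples}, and Theorems~\ref{thm:tower} and~\ref{thm:sqrt} in Section~\ref{sec:wild}.

\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes a positive constant that depends only on the groups and other fixed choices. Its value may change from line to line. The same applies to constants implied by $O(\cdot)$.

\begin{defn}
For nondecreasing functions, $f\preceq g$ means $f(n)\le Cg(Cn+C)+Cn+C$ for some $C$. We write $f\sim g$ if $f\preceq g$ and $g\preceq f$.
\end{defn}

Up to $\sim$, distortion is unaffected by changing generators or by passing to finite index subgroups. The \emph{stable length} $\|h\|_H=\lim_p|h^p|_H/p$ is a conjugacy invariant, and it is at most $|h|_H$.

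\subsection{Growth of matrix groups}

Let $\Lambda\le\GL_r(\R)$ be finitely generated, with $r\geq 1$. Let $\Lambda(n)$ be its ball of radius $n$, and put $\nu(n)=\max_{g\in\Lambda(n)}\|g\|$. Let $\cA$ be the real span of $\Lambda$ and $J$ its Jacobson radical. The \emph{degree} of $\Lambda$ is the largest $k\ge0$ with $J^k\ne0$, where $J^0=\cA$. Since $J$ is a nilpotent algebra of matrices, $k\le r-1$.

The structure of distal groups goes back to Conze--Guivarc'h \cite{CG74}, and Bell--Coons--Hare \cite{BCH} prove an analogue of the next lemma for integer matrices. Our matrices need not be integral, so we give a proof.

\begin{lem}\label{lem:growth}
If $\Lambda$ is not distal, then $\nu$ lies between two exponentially growing functions. If $\Lambda$ is distal of degree $k$, then $n^k/C\le\nu(n)\le Cn^k$ for $n\ge1$.
\end{lem}

\begin{proof}
The first claim is clear, so let $\Lambda$ be distal. By Wedderburn's principal theorem, $\cA=S\oplus J$ for a subalgebra $S$. Let $s\colon\cA\to S$ be the projection, which is a homomorphism. The form $\operatorname{tr}(ab)$ on $\cA$ has radical $J$ and is bounded on $\Lambda\times\Lambda$. Hence $s(\Lambda)$ is bounded.

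Write each generator as $s(g)+(g-s(g))$ and expand a product of $n$ generators. Terms with more than $k$ factors from $J$ vanish. The other $O(n^k)$ terms are uniformly bounded. This gives the upper bound. In the same way, $\Lambda(n)$ has size $O(n)$ modulo $J^2$. For the lower bound we may assume $k\ge1$.

\smallskip
\textbf{Claim:} If a linear functional $f$ on $\cA$ vanishes on $J^2$ but not on $J$, then $\liminf_n\max_{\Lambda(n)}|f|/n>0$.

Let $I$ be the common kernel of the functionals $a\mapsto f(gag')$, for $g,g'\in\Lambda$. It is an ideal containing $J^2$ but not $J$. Finitely many of these functionals define a norm on $\cA/I$. So it suffices to find elements of $\Lambda(n)$ of norm at least $n/C$ in $\cA/I$, for large $n$.

Let $E\neq0$ be the image of $J$ in $\cA/I$. In this quotient write $g=(1+b(g))s(g)$ with $b(g)\in E$. Then
\[
b(gh)=b(g)+\pi(g)b(h),
\]
where $\pi(g)$ is conjugation by $s(g)$. The representation $\pi$ is bounded, hence orthogonal for some inner product. If $b$ were bounded, then $\cA/I$ would be spanned by a compact group and so be semisimple, contrary to $E\ne0$. Thus $b$ is unbounded. After projecting to a summand we may assume that $\pi$ is irreducible. We must show that $b$ grows at least linearly.

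If $\pi$ is trivial, then $b$ is a nonzero homomorphism and we are done. Otherwise, let $v,w$ be unit vectors. On the compact closure of $\pi(\Lambda)$, the function $M\mapsto\langle v,Mw\rangle$ is nonzero and has mean zero. It is therefore positive somewhere on $\pi(\Lambda)$. By compactness there are a finite set $F\subset\Lambda$ and $c>0$ such that $\max_{g'\in F}\langle v,\pi(g')w\rangle\ge c$ for all unit $v,w$. Fix a unit vector $v$, and fix $h$ with $c|b(h)|\ge1+\max_F|b|$. For every $g\in\Lambda$, some $g'\in F$ satisfies
\begin{align*}
\langle v,b(gg'h)\rangle&=\langle v,b(g)\rangle+\langle v,\pi(g)b(g')\rangle+\langle\pi(g)^{-1}v,\pi(g')b(h)\rangle\\
&\ge\langle v,b(g)\rangle+1.
\end{align*}
Iterating this proves the claim.

\smallskip
Let $K_n$ be the convex hull of $\pm\Lambda(n)$. Then $K_nK_m\subset K_{n+m}$, and the largest norm on $K_n$ is $\nu(n)$. For large $n$ the set $K_n$ contains a fixed neighborhood of $0$ in $\cA$, so $a-s(a)\in CK_n$ for all $a\in K_n$. Let $D_n$ be the image of $\{(a-s(a))/n:a\in K_n\}$ in $J/J^2$. These compact sets are uniformly bounded.

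Suppose that $\nu(kn)/n^k\to0$ along a subsequence. We may assume that $D_n$ converges along it to a compact set $D$. By the claim, $D$ spans $J/J^2$. Multiplication induces a nonzero multilinear map $(J/J^2)^k\to J^k$, so some $k$ elements of $D$ have nonzero product. Approximating them in $D_n$ gives an element of $C^kK_{kn}$ whose norm is at least a fixed positive multiple of $n^k$. This is a contradiction. Hence $\nu(kn)\ge n^k/C$, and the lemma follows because $\nu$ is nondecreasing.
\end{proof}

\subsection{Hyperbolic manifolds}

A \emph{base} $V$ is obtained from an orientable, noncompact, finite volume hyperbolic manifold with toral cusps by removing disjoint open horoball neighborhoods of the cusps. We allow any dimension $\dim V\ge2$. Let $\Gamma=\pi_1(V)$. The stabilizers of the removed horoballs are the \emph{cusp subgroups}. Elementary subgroups count as geometrically finite. We use the following known facts.

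\begin{prop}\label{prop:facts}
Let $Q\le\Gamma$ be finitely generated.
\begin{enumerate}
\item If $Q$ is geometrically finite, it is undistorted \cite[Corollary~1.6]{Hru10}. If $\dim V=2$, then $Q$ is geometrically finite.
\item Suppose $\dim V=3$ and $Q$ is geometrically infinite. Then there are a finite index subgroup $\Gamma'\le\Gamma$ and an epimorphism $\Gamma'\to\Z$ whose kernel has finite index in $Q$ \cite{Ago04,CG06,Can96}.
\item Suppose $\dim V=3$, the subgroup $\Gamma'$ has finite index, and $\chi\colon\Gamma'\to\Z$ is onto with finitely generated kernel $F$. Then $F$ is the group of a fiber surface with pseudo-Anosov monodromy. In particular, $F$ is free and at most exponentially distorted. For each nontrivial nonperipheral $w\in F$ there is $C$ such that $\|\gamma w\gamma^{-1}\|_F\ge C^{-1}e^{|\chi(\gamma)|/C}$ for all $\gamma\in\Gamma'$ \cite{Sta62,FLP}.
\end{enumerate}
\end{prop}

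The next lemma plays the role of Lemmas 4.4 and 4.7 of \cite{Ngu19}.

\begin{lem}\label{lem:cusp}
Let $P,P'$ be cusp subgroups with horoballs $B,B'$, and let $Q\le\Gamma$ be finitely generated. There is $C$ such that
\[
d(p,Q\cap P)\le C\bigl(1+|p^{-1}qp'|_\Gamma\bigr)\qquad(p\in P,\ q\in Q,\ p'\in P')
\]
in each of the following cases:
\begin{enumerate}
\item $Q$ is geometrically finite, and either $qB'\ne B$ or $p'=1$;
\item $\dim V=3$, $Q$ is geometrically infinite, and $p'=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Use the upper half space model, with $\partial B$ at height one. The group $\Gamma$ acts geometrically on the complement $Y$ of the horoballs. The vertical projection $\pi\colon Y\to\partial B$ is $1$--Lipschitz, and it sends each other boundary horosphere to a set of diameter at most one. Fix $o\in\partial B$ and $o'\in\partial B'$. Then $po$ is within $C(1+|p^{-1}qp'|)$ of $\pi(qp'o')$, which is within one of $\pi(qo')$. It remains to see that $\pi(Qo')$ lies in a bounded neighborhood of $(Q\cap P)o$.

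This is clear if $\infty$ is not a limit point of $Q$, or if $Q\le P$. Otherwise $\infty$ is a limit point that is not conical, so it is a bounded parabolic point of $Q$ \cite{Bow93}. The rest of the limit set then lies near an affine subspace on which $Q\cap P$ acts cocompactly. So does the vertical projection of the convex hull of the limit set. The orbit $Qo'$ stays a bounded distance from this hull and has height at most one, which proves (1).

(2) Take $\chi\colon\Gamma'\to\Z$ as in Proposition~\ref{prop:facts}(2). Multiplying $p$ and $q$ on the right by bounded elements of $P$ and $Q$, we may assume $p\in\Gamma'$ and $q\in\ker\chi$. Then $|\chi(p)|\le C|p^{-1}q|$. So $p$ is within $C|p^{-1}q|$ of $P\cap\ker\chi\le Q\cap P$.
\end{proof}

Fix $\gamma\in\Gamma\setminus P$. Applying (1) with $Q=1$ and $B'=\gamma^{\pm1}B$ gives
\begin{equation}\label{eq:malnormal}
|p|+|p'|\le C(1+|p\gamma p'|)\qquad(p,p'\in P).
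\end{equation}

\begin{lem}\label{lem:product}
Let $K\le\Gamma\times\Z^l$ be finitely generated, with image $Q$ in $\Gamma$. If $h\in K$ has image $q$, then $|h|_K\le C(|h|_{\Gamma\times\Z^l}+|q|_Q)$. In particular, $K$ is undistorted if $Q$ is geometrically finite.
\end{lem}

\begin{proof}
Lift a shortest word for $q$ to $h'\in K$. Then $h^{-1}h'$ has length at most $C(|h|+|q|_Q)$, and it lies in the undistorted subgroup $K\cap\Z^l$.
\end{proof}

\section{Clean subgroups of block manifold groups}\label{sec:clean}

\begin{defn}[Block manifold]\label{def:block}
Let $d\geq3$. A \emph{block} is a $d$--dimensional product of a base and a torus, where the torus may be a point. The fundamental group of the torus is the \emph{fiber}. A \emph{block manifold} is a connected manifold $N$ obtained from finitely many blocks by affine gluings of pairs of boundary tori, such that:
\begin{enumerate}
\item[(B1)] no gluing carries a nontrivial fiber onto the fiber on the other side;
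\item[(B2)] the fundamental group of each block is undistorted in $\pi_1(N)$.
\end{enumerate}
\end{defn}

\begin{rem}\label{rem:B2}
Condition (B2) holds for irreducible graph manifolds in the sense of \cite{FLS15}; see Chapter~7 there. It also holds in dimension three, where every non-geometric manifold has a finite cover that is a block manifold (see \cite[Section~4.1]{NS20}).

In our examples each block has a product metric. Two dimensional bases are given hyperbolic metrics with geodesic boundary, the other bases keep their truncated hyperbolic metrics, and the gluings are isometries. Then $N$ is locally $\mathrm{CAT}(0)$ and the blocks are locally convex \cite[Chapter~II.11]{BH99}, so (B2) holds. This is what we mean by a \emph{nonpositively curved} block manifold.
\end{rem}

\begin{setup}
Let $T$ be the Bass--Serre tree of $G=\pi_1(N)$, and let $H\le G$ be finitely generated. Choose an $H$--invariant subtree $T_H$ with finite quotient $X$, for instance the minimal subtree or a fixed vertex. Lift each vertex $x$ of $X$ to $\tilde x\in T_H$. Lift each oriented edge $e$ from $x$ to $y$ to an edge $\tilde e$ of $T_H$ starting at $\tilde x$. Write $\bar e$ for the reverse of $e$. Choose $t_e\in H$ carrying the lift of $\bar e$ to the reverse of $\tilde e$, with $t_{\bar e}=t_e^{-1}$.

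The stabilizers of $\tilde x$ and $\tilde e$ in $G$ have the form
\[
G_x=\Gamma_x\times Z_x,\qquad G_e=P_e\times Z_x\cong\Z^{d-1},
\]
where $Z_x$ is the fiber and $P_e$ is a cusp subgroup. Distinct edges of $T$ at $\tilde x$ correspond to distinct horoballs, so their stabilizers meet in $Z_x$. Put $H_x=H\cap G_x$ and $H_e=H\cap G_e$. The groups $H_x$ are the \emph{pieces} of $H$. They are finitely generated, because $H$ and the $H_e$ are. Let $Q_x$ be the image of $H_x$ in $\Gamma_x$. The image of $H_e$ is then $Q_x\cap P_e$.

For $a\in G_e$ put $\bar a=t_e^{-1}at_e\in G_{\bar e}$. We use this map to identify $G_e\otimes\R$ with $G_{\bar e}\otimes\R$. By (B2) and Lemma~\ref{lem:product}, word lengths in $G_e$, $G_x$ and $G$ are comparable. We denote any of them by $|\cdot|$.
\end{setup}

\begin{lem}\label{lem:piece}
Each piece $H_x$ is undistorted in $H$.
\end{lem}

\begin{proof}
Each $H_e$ is undistorted in $G_e$, hence in $G$, hence in $H$. Consider a path in the tree of spaces of $H$ with both ends in one vertex space. It returns from each excursion through the edge space by which it left. Replacing the excursions by paths in these edge spaces multiplies its length by at most a constant.
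\end{proof}

\begin{defn}\label{def:pieces}
A piece $H_x$, or the vertex $x$, is called
\begin{enumerate}
\item \emph{vertical} if $Q_x$ is geometrically finite and $H_x\cap Z_x$ has finite index in $Z_x$;
\item \emph{horizontal} if $Q_x$ is geometrically finite, $Z_x\ne1$ and $H_x\cap Z_x=1$;
\item \emph{fibered} if the base has dimension three, $Q_x$ is geometrically infinite, $H_x\cap Z_x=1$, and $H_x$ is the kernel of an epimorphism $\theta_x\colon L_x\to\Z^{d-2}$ defined on a finite index subgroup $L_x\le G_x$.
\end{enumerate}
We call $H$ \emph{regular} if every piece is of one of these types.
\end{defn}

In particular, a geometrically finite piece in a block with trivial fiber counts as vertical. Assume that $H$ is regular. For vertical $x$, put $L_x=H_x$ and $\theta_x=0$. For horizontal $x$, put $L_x=H_x\times Z_x$ and let $\theta_x$ be the projection of this product to $Z_x$. In all three cases $L_x$ is finitely generated and undistorted, and $\theta_x$ maps it onto a free abelian group with kernel $H_x$. Define
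\[
W_x=\theta_x(L_x)\otimes\R,\qquad W_e=W_{\bar e}=(G_e/H_e)\otimes\R,
\]
and fix norms on these spaces. Note that $\dim W_x\le d-2$. Elements of $W_x$ are called \emph{heights}. We write $[a]$ for the class in $W_e$ of $a\in G_e$.

For an edge $e$ starting at $x$, let $L_e=L_x\cap G_e$. If $x$ is vertical or horizontal, then $L_e$ has finite index in $H_eZ_x$. If $x$ is fibered, then $L_e$ has finite index in $G_e$. In this case $H_x\cong Q_x$ is virtually free, so counting ranks shows $H_e\cong\Z$. In all cases $\theta_x(L_e)$ has finite index in $\theta_x(L_x)$. Hence there is an injective linear map
\[
\iota_e\colon W_x\to W_e,\qquad\iota_e(\theta_x(a))=[a]\quad(a\in L_e).
\]

\begin{defn}[Clean subgroup]\label{def:clean}
An edge $e$ from $x$ to $y$ is \emph{transverse} if $\iota_e(W_x)\cap\iota_{\bar e}(W_y)=0$. It is \emph{matched} if $\iota_e(W_x)=\iota_{\bar e}(W_y)\neq0$. The subgroup $H$ is \emph{clean} if, for some choice of $T_H$, it is regular and every edge is transverse or matched.

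A matched edge is \emph{active} if $H_e\ne H_x$ and $H_{\bar e}\ne H_y$. The \emph{almost fiber part} $\Phi(H)$ is the subgraph of $X$ formed by the horizontal and fibered vertices and the active edges.
\end{defn}

\begin{rem}\label{rem:automatic}
The condition on edges is automatic if every $W_x$ has dimension at most one. Thus, in any dimension, $H$ is clean if all fibers have rank at most one and all $Q_x$ are geometrically finite. The condition is also automatic if every $\iota_e$ is onto. This happens for a closed surface made of fibered pieces and of horizontal pieces over two dimensional bases, which is the analogue of an almost fiber surface.
\end{rem}

A matched edge $e$ from $x$ to $y$ gives an isomorphism $A_e=\iota_{\bar e}^{-1}\iota_e\colon W_x\to W_y$. For an edge path $\gamma=e_1\cdots e_m$ in $\Phi(H)$, put $A_\gamma=A_{e_m}\cdots A_{e_1}$. Two kinds of linear maps will convert heights into distortion.

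First let $x$ be fibered. Then $\theta_x(L_x\cap Z_x)$ has rank $d-3$. Let $\chi_x\colon W_x\to\R$ be a functional that vanishes on this group and maps $\theta_x(L_x)$ onto $\Z$. Then $\chi_x\theta_x$ descends to the image $\Gamma'_x$ of $L_x$ in $\Gamma_x$. Its kernel $F_x\le\Gamma'_x$ contains $Q_x$ with finite index, so Proposition~\ref{prop:facts}(3) applies to it.

Next let $e$ be a matched edge whose ends $x,y$ are horizontal. Then $W_x=Z_x\otimes\R$ and $W_y=Z_y\otimes\R$ both lie in $G_e\otimes\R$. We define the \emph{twist}
\[
\tau_e\colon W_x\to H_e\otimes\R,\qquad\tau_e(u)=u-A_eu.
\]
The two fibers are direct summands of $G_e$, and they are distinct by (B1). Hence $\tau_e\ne0$. Together with the fibered case, this shows that
\begin{equation}\label{eq:nontrivial}
H_e\ne1\quad\text{for every matched edge }e.
\end{equation}

\begin{defn}[Spirality group]
Let $\Phi$ be a component of $\Phi(H)$ that has a fibered vertex or an edge. If $\Phi$ has a fibered vertex, its \emph{test maps} are the maps $\chi_x$ at its fibered vertices. Otherwise they are the twists of its oriented edges.

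Fix a vertex $x_0$ of $\Phi$. Let $U\le W_{x_0}$ be the common kernel of the maps $\lambda A_\gamma$, where $\lambda$ is a test map and $\gamma$ is a path in $\Phi$ from $x_0$ to the vertex where $\lambda$ is defined. Then $U$ is a proper subspace, and it is invariant under $A_\gamma$ for every loop $\gamma$ at $x_0$. The \emph{spirality group} $\Lambda_\Phi\le\GL(W_{x_0}/U)$ consists of the maps induced by these loops. We also put
\[
\sigma_\Phi(n)=\max\|\lambda A_\gamma\|,
\]
where $\lambda$ is a test map and $\gamma$ is any path in $\Phi$ of length at most $n$ that ends at the vertex of $\lambda$.
\end{defn}

\begin{lem}\label{lem:sigma}
If $\Lambda_\Phi$ is not distal, then $\sigma_\Phi$ lies between two exponentially growing functions. If $\Lambda_\Phi$ is distal of degree $k$, then $k\le d-3$ and $n^k/C\le\sigma_\Phi(n)\le Cn^k$.
\end{lem}

\begin{proof}
Join $x_0$ to each vertex of $\Phi$ by a fixed path. Using these paths, each $\lambda A_\gamma$ with $|\gamma|\le n$ is a composition of three maps: one of finitely many maps into $W_{x_0}/U$, an element of $\Lambda_\Phi(Cn)$, and one of finitely many maps out of $W_{x_0}/U$. Thus $\sigma_\Phi(n)\le C\nu(Cn)$. Conversely, finitely many of the maps $\lambda A_\gamma$ define a norm on $W_{x_0}/U$. So $\nu(n)\le C\sigma_\Phi(Cn)$. Now apply Lemma~\ref{lem:growth}.
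\end{proof}

\section{Heights are controlled by the almost fiber part}\label{sec:heights}

Fix a vertex $x_0$ of $X$. By Bass--Serre theory, each $h\in H$ has a \emph{reduced expression}
\[
h=h_0t_{e_1}h_1\cdots t_{e_m}h_m.
\]
Here $e_j$ runs from $x_{j-1}$ to $x_j$, we have $x_m=x_0$ and $h_j\in H_{x_j}$, and $h_j\notin H_{e_{j+1}}$ whenever $e_{j+1}=\bar e_j$. The first lemma holds for every finitely generated $H$.

\begin{lem}\label{lem:short}
Given a reduced expression of $h$, there are $a_j\in G_{e_j}$ and $g_j\in G_{x_j}$ such that
\begin{equation}\label{eq:hj}
h_j=\bar a_jg_ja_{j+1}^{-1}\quad(0\le j\le m),\qquad\bar a_0=a_{m+1}=1,
\end{equation}
and $\sum_j(1+|g_j|)\le C(1+|h|_G)$. One can also satisfy \eqref{eq:hj} with all $a_j\in H_{e_j}$ and $\sum_j(1+|g_j|)\le C(1+|h|_H)$.
\end{lem}

\begin{proof}
Put $k_j=h_0t_{e_1}\cdots t_{e_{j-1}}h_{j-1}$. The geodesic from $\tilde x_0$ to $h\tilde x_0$ has edges $k_j\tilde e_j$. Let $1=w_0,\dots,w_n=h$ be a geodesic in the Cayley graph of $G$, and join the consecutive points $w_i\tilde x_0$ by geodesics in $T$. The resulting path has length at most $Cn$, so $m\le Cn$.

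Suppose this path first crosses $k_j\tilde e_j$ between $w_{i_j}\tilde x_0$ and $w_{i_j+1}\tilde x_0$. The indices $i_j$ are nondecreasing. The edge $w_{i_j}^{-1}k_j\tilde e_j$ lies in a fixed finite set, so it equals $s_j\tilde e_j$ with $s_j\in G$ bounded. Put $a_j=k_j^{-1}w_{i_j}s_j\in G_{e_j}$, and define $g_j$ by \eqref{eq:hj}. Then
\[
g_0=k_1a_1,\qquad t_{e_j}g_j=(k_ja_j)^{-1}k_{j+1}a_{j+1}.
\]
Hence $|g_j|\le C(1+i_{j+1}-i_j)$, where $i_0=0$ and $i_{m+1}=n$. Summing proves the first statement. For the second, use the Cayley graph of $H$ and take $s_j\in H$.
\end{proof}

We may replace $a_j$ by any element of $H_{e_j}a_j$ while keeping all the $g_i$. Then \eqref{eq:hj} defines another reduced expression of $h$. We call this \emph{adjusting} $a_j$.

For the rest of this section $H$ is regular. Put $n_j=1+|g_j|$.

\begin{lem}[Crossing a block]\label{lem:block}
There are $u_j\in\theta_{x_j}(L_{x_j})$ with $u_0=0$ and $|u_m|\le Cn_m$ such that, for $1\le j\le m$,
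\[
[a_j]=\iota_{e_j}(u_{j-1})+O(n_{j-1})=\iota_{\bar e_j}(u_j)+O(n_j).
\]
\end{lem}

\begin{proof}
Fix $j$ and let $x=x_j$. We claim that
\[
\bar a_j=b\alpha,\qquad a_{j+1}=b'\alpha',\qquad b\in L_{\bar e_j},\quad b'\in L_{e_{j+1}},\quad|\alpha|+|\alpha'|\le Cn_j.
\]
Here we take $b=1$ if $j=0$, and $b'=1$ if $j=m$. If $x$ is fibered, the claim holds because each $L_e$ has finite index in $G_e$. Otherwise, project $g_j=\bar a_j^{-1}h_ja_{j+1}$ to $\Gamma_x$. Since the expression is reduced, Lemma~\ref{lem:cusp}(1) applies to this product and to its inverse. The claim follows because $L_e$ has finite index in $H_eZ_x=(Q_x\cap P_e)\times Z_x$.

Now $b^{-1}h_jb'=\alpha g_j\alpha'^{-1}$ has length $O(n_j)$ and lies in the undistorted subgroup $L_x$. Hence $\theta_x(b')=\theta_x(b)+O(n_j)$. Take $u_j=\theta_x(b)$.
\end{proof}

\begin{defn}
A \emph{height path} is an edge path $e_1\cdots e_m$ in $X$ together with a height $u_j\in W_{x_j}$ at each of its vertices $x_0,\dots,x_m$. It may begin at any vertex and may backtrack. Its \emph{cost} is
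\[
m+|u_0|+\sum_{j=1}^m\bigl|\iota_{\bar e_j}(u_j)-\iota_{e_j}(u_{j-1})\bigr|.
\]
For $n\geq 1$, a height is \emph{$n$--reachable} if it is the last height of a height path of cost at most $n$.
\end{defn}

Lemmas~\ref{lem:short} and~\ref{lem:block} assign to $h$ a height path of cost at most $C(1+|h|_G)$. In the other direction, height paths give elements of $G$ that are close to $H$. Let $D(g)=\min_{k\in H}|kg|_G$. Then $D(kgs)\le D(g)+|s|_G$ for all $k\in H$ and $s\in G$.

\begin{lem}\label{lem:reach}
If $u\in W_x$ is $n$--reachable, then $D(l)\le C(n+|\theta_x(l)-u|)$ for all $l\in L_x$.
\end{lem}

\begin{proof}
If $l,l'\in L_x$, then $l'\in H_xls$ for some $s$ with $|s|\le C|\theta_x(l')-\theta_x(l)|$. Hence
\begin{equation}\label{eq:D}
D(l')\le D(l)+C|\theta_x(l')-\theta_x(l)|.
\end{equation}
Take a height path of cost at most $n$ ending at $u$, and choose $l_j\in L_{x_j}$ with $\theta_{x_j}(l_j)=u_j+O(1)$. Then $D(l_0)\le C(1+|u_0|)$.

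For $e=e_j$, choose $a\in L_e$ and $b\in L_{\bar e}$ with $\theta_{x_{j-1}}(a)=u_{j-1}+O(1)$ and $\theta_{x_j}(b)=u_j+O(1)$. Put $c_j=1+|\iota_{\bar e}(u_j)-\iota_e(u_{j-1})|$. Then $|[b]-[a]|\le Cc_j$, so $b\in H_{\bar e}\bar as\subset Hat_es$ for some $s$ with $|s|\le Cc_j$. Using \eqref{eq:D} twice, we get $D(l_j)\le D(l_{j-1})+Cc_j$. Thus $D(l_m)\le Cn$, and \eqref{eq:D} finishes the proof.
\end{proof}

We return to the heights of Lemma~\ref{lem:block}. Suppose $|h|_G\le n$ with $n\ge1$, and put $N_j=\sum_{|i-j|\le2}n_i$. Then $\sum_jN_j\le Cn$.

\begin{lem}\label{lem:control}
Suppose that $H$ is clean.
\begin{enumerate}
\item If $e_j$ is not active, then $|u_{j-1}|+|u_j|\le CN_j$.
\item If $\lambda$ is a test map of a component $\Phi$, defined at $x_j$, then $|\lambda(u_j)|\le Cn\,\sigma_\Phi(Cn)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $e_j$ is transverse, Lemma~\ref{lem:block} gives
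\[
|u_{j-1}|+|u_j|\le C\bigl|\iota_{\bar e_j}(u_j)-\iota_{e_j}(u_{j-1})\bigr|\le C(n_{j-1}+n_j).
\]
Suppose $e_j$ is matched but not active. Then at one of its ends $x_i$, with $i\in\{j-1,j\}$, the piece equals the edge group. This piece is abelian, so $x_i$ is horizontal. At the corresponding vertex of the geodesic in $T_H$, the $H$--stabilizer of every other edge lies in the fiber and is therefore trivial. By \eqref{eq:nontrivial}, all these other edges are transverse. So either $i\in\{0,m\}$, or the other edge of the geodesic at this vertex is transverse. In both cases $|u_i|\le CN_j$. Lemma~\ref{lem:block} then bounds the height at the other end of $e_j$.

(2) Let $i\le j$ be minimal such that $e_{i+1},\dots,e_j$ are active. Then $|u_i|\le Cn$, by (1) or because $i=0$. For $i<l\le j$ we have $u_l=A_{e_l}u_{l-1}+\epsilon_l$, where $\sum_l|\epsilon_l|\le Cn$. Therefore
\[
\lambda(u_j)=\lambda A_{e_{i+1}\cdots e_j}u_i+\sum_{l=i+1}^j\lambda A_{e_{l+1}\cdots e_j}\epsilon_l.
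\]
All these paths have length at most $m\le Cn$, which gives the bound.
\end{proof}

\section{Distortion of clean subgroups}\label{sec:distortion}

Throughout this section $\Delta=\Delta_H^G$.

\subsection{Upper bound}

We keep the notation of Section~\ref{sec:heights}.

\begin{lem}\label{lem:crude}
Let $H$ be regular. After adjusting the $a_j$, we have
\[
|h_j|_H\le\begin{cases}C(n_j+|u_j|)&\text{if $x_j$ is not fibered,}\\ C|u_j|+e^{C(n_j+|\chi_{x_j}(u_j)|)}&\text{if $x_j$ is fibered.}\end{cases}
\]
\end{lem}

\begin{proof}
Adjust so that $|a_j|\le C(1+|[a_j]|)$ for all $j$. By Lemma~\ref{lem:block}, the elements $\bar a_j$, $a_{j+1}$ and $h_j$ then have length at most $C(n_j+|u_j|)$ in $G$. If $x=x_j$ is not fibered, Lemma~\ref{lem:product} finishes the proof.

Let $x$ be fibered. Moving bounded factors from $\bar a_j$ and $a_{j+1}$ into $g_j$, we may write the image of $h_j$ in $\Gamma'_x$ as $q=p\gamma p'^{-1}$. Here $|\gamma|\le Cn_j$, and $p,p'$ lie in the images of $L_{\bar e_j}$ and $L_{e_{j+1}}$, or are trivial if $j=0$ or $j=m$ respectively. Write $\chi$ for the induced map $\Gamma'_x\to\Z$. Both $\chi(p)$ and $\chi(p')$ equal $\chi_x(u_j)+O(n_j)$.

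The image of each $L_e$ is free abelian of rank two. Fix a basis $c,s$ of it with $c\in F_x$ and $\chi(s)\neq0$. In these bases write $p=c^is^l$ and $p'=c'^{\,i'}s'^{\,l'}$. Then
\[
q=c^i\,(s^l\gamma s'^{\,-l'})\,c'^{\,-i'},\qquad|i|+|i'|\le C(n_j+|u_j|).
\]
The middle factor lies in $F_x$ and has length at most $C(n_j+|\chi_x(u_j)|)$ in $\Gamma'_x$. The estimate follows, since $F_x$ is at most exponentially distorted and $H_x\cong Q_x$ has finite index in $F_x$.
\end{proof}

\begin{prop}\label{prop:upper}
Let $H$ be clean.
\begin{enumerate}
\item If $H$ has a fibered piece, then $\Delta(n)\le\max_\Phi e^{Cn\sigma_\Phi(Cn)}$, where $\Phi$ runs over the components with a fibered piece.
\item If $H$ has no fibered piece, then $\Delta(n)\le Cn+Cn^2\sum_\Phi\sigma_\Phi(Cn)$, where $\Phi$ runs over the components with an edge.
\end{enumerate}
\end{prop}

\begin{proof}
Let $|h|_G\le n$. We have $|h|_H\le Cm+\sum_j|h_j|_H$ and $m\le Cn$.

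(1) The maps $\iota_e$ are injective, so $|u_j|\le C|u_{j-1}|+Cn$. Hence $|u_j|\le e^{Cn}$ for all $j$. Now combine Lemma~\ref{lem:crude} with Lemma~\ref{lem:control}(2).

(2) Every vertex is vertical or horizontal, so we may regard $u_j$ as an element of $Z_{x_j}$. If $e_j$ is not active, Lemma~\ref{lem:control}(1) lets us adjust $a_j$ so that $a_j$, $u_{j-1}$ and $u_j$ all have length $O(N_j)$. If $e_j$ is active, adjust $a_j$ so that $a_j=u_{j-1}+O(n_{j-1})$ in $G_{e_j}\otimes\R$. Then
\[
\bar a_j=\tau_{e_j}(u_{j-1})+A_{e_j}u_{j-1}+O(N_j)=u_j+\tau_{e_j}(u_{j-1})+O(N_j).
\]
Put $r_j=|\tau_{e_j}(u_{j-1})|$ if $e_j$ is active, and $r_j=0$ for all other $j$, including $j=0$. In every case, both $\bar a_j$ and $a_{j+1}$ lie within $C(N_j+N_{j+1}+r_j)$ of $u_j$. The element $u_j$ is central in $G_{x_j}$, so it cancels in \eqref{eq:hj}. By Lemma~\ref{lem:product},
\[
|h_j|_H\le C(N_j+N_{j+1}+r_j).
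\]
Sum over $j$, and bound each $r_j$ by Lemma~\ref{lem:control}(2).
\end{proof}

\subsection{Lower bound}

The following observation holds for every finitely generated $H$. Suppose that $l\in G$, and that $w$ and $lwl^{-1}$ both lie in $H$. Choose $k\in H$ with $|kl|_G=D(l)$. Then $klw(kl)^{-1}$ is conjugate in $H$ to $lwl^{-1}$, so
\begin{equation}\label{eq:conj}
\Delta\bigl(2D(l)+|w|_G\bigr)\ge\|lwl^{-1}\|_H.
\end{equation}

\begin{prop}\label{prop:lower}
Let $H$ be regular, and let $u\in W_x$ be $n$--reachable.
\begin{enumerate}
\item If $x$ is fibered, then $\Delta(Cn)\ge C^{-1}e^{|\chi_x(u)|/C}$.
\item If $e$ is an active edge starting at $x$ with both ends horizontal, then $\Delta(Cn)\ge n|\tau_e(u)|/C-Cn$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose $l\in L_x$ with $\theta_x(l)=u+O(1)$. Then $D(l)\le Cn$ by Lemma~\ref{lem:reach}. Fix $w\in H_x$ whose image in $F_x$ is nontrivial and nonperipheral. As $H_x$ is normal in $L_x$, we have $lwl^{-1}\in H_x$. By Lemma~\ref{lem:piece} and Proposition~\ref{prop:facts}(3), its stable length in $H$ is at least $C^{-1}e^{|\chi_x(u)|/C}$. Now apply \eqref{eq:conj}.

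(2) Let $e$ end at $y$, and put $H'=t_eH_yt_e^{-1}$ and $Z'=t_eZ_yt_e^{-1}$. Since $e$ is active, we can fix $a\in H_x\setminus H_e$ and $b\in H'\setminus H_e$. Since $e$ is matched, $Z_x\cap H_eZ'$ has finite index in $Z_x$. Choose $z$ in this subgroup with $z=u+O(1)$, and write $z=cz'$ with $c\in H_e$ and $z'\in Z'$. Then $c=\tau_e(u)+O(1)$ and $D(z)\le Cn$. Since $z$ commutes with $a$ and $z'$ commutes with $b$,
\[
z(ab)z^{-1}=acbc^{-1}=:v\in H.
\]
Applying \eqref{eq:conj} to $w=(ab)^n$ gives $\Delta(Cn)\ge n\|v\|_H$. It remains to show that $\|v\|_H\ge|c|/C$.

The element $v^p$ has a reduced expression along the path $(e\bar e)^p$, whose entries are alternately $a$ and $t_e^{-1}cbc^{-1}t_e$, followed by a final entry $1$. Apply the second statement of Lemma~\ref{lem:short} with base vertex $x$. It gives $\alpha_i,\beta_i\in H_e$ with
\[
\sum_{i=0}^{p-1}\Bigl(1+|\alpha_i^{-1}a\beta_i|+|\beta_i^{-1}c\,b\,c^{-1}\alpha_{i+1}|\Bigr)\le C(1+|v^p|_H).
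\]
Both ends of $e$ are horizontal, so $H_e$ projects injectively to the cusp subgroup on each side. By \eqref{eq:malnormal}, the $i$th term of the sum is at least $(|\beta_i|+|\beta_i^{-1}c|)/C\ge|c|/C$. Divide by $p$ and let $p\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:upper} and Lemma~\ref{lem:sigma} give the upper bound and the range of $k$. For the lower bound, let $\Phi$ have a fibered vertex or an edge, and let $\lambda$ and $\gamma$ realize $\sigma_\Phi(n)$. Choose $u_0$ of norm $n$ with $|\lambda A_\gamma u_0|=n\sigma_\Phi(n)$. Transporting $u_0$ along $\gamma$ by the maps $A_e$ gives a height path of cost at most $2n$. By Proposition~\ref{prop:lower},
\[
\Delta(Cn)\ge C^{-1}e^{n\sigma_\Phi(n)/C}\qquad\text{or}\qquad\Delta(Cn)\ge n^2\sigma_\Phi(n)/C-Cn,
\]
according as $\Phi$ does or does not have a fibered vertex. Lemma~\ref{lem:sigma} now gives $\delta_\Phi\preceq\Delta$.
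\end{proof}

\subsection{Dimension three}\label{sec:dim3}

\begin{prop}
If $d=3$, every finitely generated $H\le G$ has a clean subgroup of index at most two.
\end{prop}

\begin{proof}
Fibers have rank at most one, so a piece with $Q_x$ geometrically finite is vertical or horizontal. Suppose $Q_x$ is geometrically infinite. Then $Z_x=1$. Take $\chi\colon\Gamma'\to\Z$ as in Proposition~\ref{prop:facts}(2), and shrink $\Gamma'$ so that it is normal in $\Gamma_x$. Then $\ker\chi=H_x\cap\Gamma'$. So $H_x$ acts on $\Gamma'/\ker\chi\cong\Z$ by a character $\varepsilon_x\colon H_x\to\{\pm1\}$. The group $K=\ker\varepsilon_x$ is normal in $K\Gamma'$ with quotient $\Z$, as required of a fibered piece.

Each edge group $H_e$ at $x$ centralizes $P_e\cap\Gamma'$, on which $\chi$ is nonzero. Hence $\varepsilon_x$ is trivial on $H_e$. The characters $\varepsilon_x$ therefore extend to a character of $H$ that is trivial on the remaining pieces. Its kernel is regular, and it is clean by Remark~\ref{rem:automatic}.
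\end{proof}

Let $d=3$ and let $e$ be matched. Then $\iota_e$ sends a generator of $\theta_x(L_x)$ to an element of $W_e$ whose determinant against a generator of $H_e$ is $\pm[G_e:L_e]$. So $A_e$ is multiplication by $\pm[G_e:L_e]/[G_{\bar e}:L_{\bar e}]$. Up to sign, this is the factor $\xi_e$ that defines spirality in \cite{Liu17,Ngu19}. Thus $\Lambda_\Phi$ is distal exactly when the spirality of $\Phi$ is trivial, which by \cite{Liu17,Sun20} means that the corresponding surface subgroup is separable. The degree is then zero. Discarding the matched edges that are not active corresponds to discarding boundary parallel annuli in \cite{NS20}. With this dictionary, the four cases of Theorem~\ref{thm:main} are those of \cite[Theorem~1.2]{Ngu19} and \cite[Theorem~1.4]{NS20}.

\section{Surfaces with prescribed distortion}\label{sec:examples}

All our examples are built as follows. In the graph of groups of $N$, choose a subgroup $H_x$ of each vertex group, so that the two subgroups at the ends of each edge meet the edge group in the same subgroup. Let $H$ be generated by the $H_x$ and the stable letters. Reduced words in the resulting graph of subgroups remain reduced in $G$. Hence $H$ is the fundamental group of this graph of subgroups, we may take $X=G\backslash T$, and the pieces of $H$ are the chosen groups. We write edge groups additively.

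\begin{proof}[Proof of Theorem~\ref{thm:realize}]
Let $r=d-2\ge2$, and let $z_1,\dots,z_r$ be the standard basis of $\Z^r$. Let $\mathcal P$ be a nonempty finite set of pairs $(i,v)$, where $v\in\Z^r$ has $i$th coordinate $1$. Let $\Sigma$ be a hyperbolic surface of genus one with a geodesic boundary circle $c=c_{i,v,\varepsilon}$ of length one for each $(i,v)\in\mathcal P$ and each $\varepsilon=\pm1$. The vectors $\varepsilon v$ sum to zero, so there is a homomorphism $\phi\colon\pi_1(\Sigma)\to\Z^r$ with $\phi(c_{i,v,\varepsilon})=\varepsilon v$.

Take two copies of $\Sigma\times\R^r/\Z^r$, and mark the second with primes. Glue corresponding boundary tori by the isometry
\begin{equation}\label{eq:flip}
c'=\varepsilon z_i,\qquad z_i'=\varepsilon c,\qquad z_j'=z_j\quad(j\ne i).
\end{equation}
This gives a closed nonpositively curved block manifold. In each block let $H_x$ be the graph of $\phi$. Since $c+\varepsilon v=c'+\varepsilon v'$, these subgroups agree on the edge groups, and $H$ is the group of the double of $\Sigma$.

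Both pieces are horizontal and every edge is active. Modulo $H_e$ we have $z_i=\varepsilon c'\equiv-v'$. Thus $A_e$ is the involution $R_{i,v}$ that sends $z_i$ to $-v$ and fixes the other basis vectors. The twist $\tau_e$ is the $i$th coordinate times a generator of $H_e$.

For $0\le k\le r-1$ take
\[
\mathcal P=\{(i,z_i):1\le i\le k+1\}\cup\{(i,z_i+z_{i+1}):1\le i\le k\}.
\]
The matrices $R_{i,v}$ are lower triangular with diagonal entries $\pm1$, and they differ from the identity only in the first $k+1$ rows and columns. Hence $\sigma_\Phi(n)\le Cn^k$. The product $E_i=R_{i,z_i}R_{i,z_i+z_{i+1}}$ sends $z_i$ to $z_i-z_{i+1}$ and fixes the other basis vectors. So the $(k+1)$st coordinate of $E_k^n\cdots E_1^nz_1$ is $\pm n^k$, and $\sigma_\Phi(n)\ge n^k/C$. By Lemma~\ref{lem:sigma}, $\Lambda_\Phi$ is distal of degree $k$. The distortion is therefore $n^{k+2}$.

To get the remaining functions, let $V$ be the truncated figure eight knot complement. It fibers with fiber a one-holed torus bounded by the longitude $\ell$. In its cusp, $\ell$ is orthogonal to the meridian $\mu$. Scale $V$ so that $\mu$ has length one. Give the first copy of $\Sigma$ one more boundary circle $c_0$, of the same length as $\ell$, and put $\phi(c_0)=0$. Attach $V\times\R^{r-1}/\Z^{r-1}$ by the isometry that sends $\ell$ to $c_0$, sends $\mu$ to $z_{k+1}$, and sends the fiber basis to the other $z_j$.

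In the new block take the group of the one-holed torus. It is the kernel of the abelianization $\pi_1(V)\times\Z^{r-1}\to\Z^r$, so it is a fibered piece. Again $H$ is a clean closed surface group. In the basis $z_j$, the new map $A_e$ is the identity and $\chi_x$ is the $(k+1)$st coordinate. The estimates for $\sigma_\Phi$ are unchanged, so the distortion is $e^{n^{k+1}}$. Finally, take $k=1$ and add $(2,z_1+z_2)$ to $\mathcal P$. Loops now realize all of $\mathrm{SL}_2(\Z)$ on the span of $z_1,z_2$. So $\sigma_\Phi$ is exponential, and the distortion is $e^{e^n}$.

It remains to prove separability. In all these examples $L_x=G_x$, and $\theta_x$ maps each $G_e$ onto $\Z^r$. Hence $G_x=H_xG_e$, and $HG_xt_e=HG_y$ for each edge $e$ from $x$ to $y$. We may take $t_e=1$ on a maximal tree. Then $HG_x$ does not depend on $x$, and it is invariant under right multiplication by all generators of $G$. So $HG_x=G$, and $\theta_x$ identifies $H\backslash G$ with $\Z^r$. The coordinate changes and the stable letters act by matrices in $\GL_r(\Z)$, and vertex groups act by translations. Thus $H$ is the stabilizer of $0$ in an affine action of $G$ on $\Z^r$. It is the intersection of the stabilizers of $0$ in the finite sets $(\Z/m\Z)^r$, so it is separable.
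\end{proof}

\section{Distortion of subgroups that are not clean}\label{sec:wild}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
\emph{Upper bound.} Let $H$ be finitely generated. By Proposition~\ref{prop:facts} and Lemma~\ref{lem:product}, each $Q_x$ and each $H_x$ is at most exponentially distorted.

Let $e$ start at $x$, and let $g\in G_x$ be such that $H_x\cap gG_e$ is nonempty. We claim that this set has an element of $H$--length at most $e^{C(1+|g|)}$. Let $\gamma$ be the image of $g$ in $\Gamma_x$, and choose $p\in P_e$ with $q=\gamma p^{-1}\in Q_x$. Since $p^{-1}q^{-1}=\gamma^{-1}$, Lemma~\ref{lem:cusp} lets us multiply $p$ by an element of $Q_x\cap P_e$ so that $|p|\le C(1+|g|)$. The new element $q$ has length at most $e^{C(1+|g|)}$ in $Q_x$. Lift a shortest word for it to $H_x$. The lift lies in $gG_e$, because $G_e$ is the full preimage of $P_e$. This proves the claim.

Let $|h|_G\le n$, and apply Lemma~\ref{lem:short}. Adjusting $a_{j+1}$ changes $h_j$ to an arbitrary element of $h_jH_{e_{j+1}}=H_{x_j}\cap\bar a_jg_jG_{e_{j+1}}$. By the claim, we can adjust $a_1,a_2,\dots$ in turn so that
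\[
|h_j|_H+|a_{j+1}|\le e^{C(n+|\bar a_j|)}.
\]
The same bound holds for $h_m=\bar a_mg_m$. There are at most $Cn$ steps, and $e^{2CM}\le2^{2^M}$ for large $M$. Hence $|h|_H\le\tower(Cn)$.

\smallskip
\emph{Sharpness.} It suffices to treat $d=4$, since we may then multiply by a torus. Let $V,\mu,\ell$ be as in Section~\ref{sec:examples}. Write $\pi_1(V)=F\rtimes\langle\mu\rangle$, and let $\psi$ be conjugation by $\mu$ on $F$. In a suitable basis, $\psi$ acts on $F/[F,F]$ by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Let $\phi\colon F\to\Z$ be the first coordinate, and let $a\in F$ represent the first basis vector. Then $\phi(\ell)=0$, and $f(m)=\phi(\psi^m(a))\ge2^m$ for $m\ge0$.

Take two copies of $V\times\R/\Z$, with fibers generated by $z_1$ and $z_2$. Glue them by the isometry
\[
\ell_1=\ell_2,\qquad\mu_1=z_2,\qquad z_1=\mu_2.
\]
Let $H_i=\{wz_i^{\phi(w)}:w\in F_i\}$. Both groups meet the edge group in $\langle\ell_1\rangle$, so they generate a closed surface group $H$ of genus two.

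Put $g(m,l)=\mu_1^m\mu_2^l$. In the first block $\mu_2=z_1$ is central, so
\[
\bigl(\psi^m(a_1)z_1^{f(m)}\bigr)\,g(m,l)\,a_1^{-1}=g(m,l+f(m)),
\]
where $a_1\in F_1$ is the copy of $a$. The first factor lies in $H$. The second block gives the symmetric identity. Thus each of the moves
\[
(m,l)\mapsto(m,l+f(m)),\qquad(m,l)\mapsto(m+f(l),l)
\]
increases $D(g(m,l))$ by at most a constant. Start at $(0,0)$ and alternate the two moves, $n$ times each. We obtain $g=g(m,l)$ with $D(g)\le Cn$ and $m\ge\tower(n)$.

Fix a nontrivial nonperipheral $w\in[F_1,F_1]$. Then $w$ and $gwg^{-1}=\psi^m(w)$ both lie in $H_1$. By \eqref{eq:conj}, Lemma~\ref{lem:piece} and Proposition~\ref{prop:facts}(3), we get $\Delta^G_H(Cn)\ge C^{-1}e^{m/C}$. Hence $\tower\preceq\Delta_H^G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
\emph{Construction.} We use three blocks $x,y,w$. Each is the product of $\R^3/\Z^3$ with a hyperbolic surface whose boundary geodesics have length one. The surfaces are a five-holed sphere, a three-holed torus and a two-holed torus respectively. We mark elements of the three blocks with no prime, one prime and two primes.

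For $i=1,2,3$, join $x$ to $y$ by an edge $e_i$, using \eqref{eq:flip} with $\varepsilon=1$. Join $x$ to $w$ by two edges $f_1,f_2$, with gluings
\[
(c'',z_1'',z_2'',z_3'')=(z_3,z_1,z_2,c)\quad\text{and}\quad(c'',z_1'',z_2'',z_3'')=(z_1,z_2,c,z_3).
\]
The result is a closed nonpositively curved block $5$--manifold. Put
\[
v_1=(3,2,0),\qquad v_2=(2,3,2),\qquad v_3=(0,2,3).
\]
Let $H_x$ be generated by the three elements $3c_i+v_i\in G_{e_i}$, where the $c_i$ are boundary generators in a standard presentation of the surface group. Define $H_y$ in the same way, and let $H_w=1$. Then $H_x$ and $H_y$ are free of rank three. Both meet $G_{e_i}$ in the group generated by $3c_i+v_i=3c_i'+v_i'$, and $H_x$ meets $G_{f_1}$ and $G_{f_2}$ trivially. All pieces of the resulting subgroup $H$ are horizontal.

The edges $e_i$ are active. The map $A_{e_i}$ is the reflection $R_i$ that sends $z_i$ to $-v_i/3$ and fixes the other basis vectors. A direct check shows that each $R_i$ preserves the positive definite form with Gram matrix
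\[
\begin{pmatrix}8&-3&1\\-3&9&-3\\1&-3&8\end{pmatrix}.
\]
Use its norm on $W_x$ and $W_y$. The number $\kappa=|z_2|/|z_1|=\sqrt{9/8}$ is irrational. So no product of the $R_i$ carries either of the lines $\R z_1$, $\R z_2$ to the other.

\smallskip
\emph{Upper bound.} Let $|h|_G\le n$, and take the height path of $h$ based at $x$. Its cost is at most $Cn$. Since $H_w=1$, it does not backtrack at $w$, so each visit to $w$ uses both $f_1$ and $f_2$. By the gluing formulas, the height at the $i$th visit is $s_iz_1''+O(n)$ for some $s_i\in\R$. The adjacent heights in $W_x$ are $s_iz_1+O(n)$ across $f_1$ and $s_iz_2+O(n)$ across $f_2$. Since the $R_i$ are isometries, $|s_1|\le Cn$, and all heights are $O(n+\max_i|s_i|)$.

Suppose the path crosses $\ell_i$ active edges between visits $i$ and $i+1$. Then
\[
s_i\,gz_\alpha=s_{i+1}z_\beta+O(n),
\]
where $\alpha,\beta\in\{1,2\}$ and $g$ is a product of $\ell_i$ of the reflections. If $\alpha=\beta$, then $|s_{i+1}|\le|s_i|+Cn$. If $\alpha\ne\beta$, then $|s_{i+1}|\le\kappa|s_i|+Cn$. In the latter case the cross product $gz_\alpha\times z_\beta$ is a nonzero vector of $3^{-\ell_i}\Z^3$, which forces $|s_i|\le Cn3^{\ell_i}$.

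At most $C\sqrt n$ indices $i$ have $\ell_i\ge\sqrt n$. For all other indices,
\[
|s_{i+1}|\le\max\{|s_i|+Cn,\ Cn3^{\sqrt n}\}.
\]
Hence $\max_i|s_i|\le\kappa^{C\sqrt n}(Cn3^{\sqrt n}+Cn^2)\le e^{C\sqrt n}$. By Lemma~\ref{lem:crude}, $|h|_H\le e^{C\sqrt n}$.

\smallskip
\emph{Lower bound.} The rotations $R_1R_2$ and $R_2R_3$ have trace $-5/9$, so they have infinite order. Their axes are distinct, so they generate a dense subgroup $\Lambda$ of the rotation group. In a suitable orthonormal basis, their lifts to $\mathrm{SU}(2)$ have algebraic entries.

Bourgain--Gamburd \cite{BG12} prove that if finitely many elements with algebraic entries generate a dense subgroup of $\mathrm{SU}(2)$, then their averaging operator has a spectral gap. So the operator $M$ of the lazy random walk on $\Lambda$ has norm $\rho<1$ on the mean zero functions in $L^2(S^2)$. For two caps $A,B$ of normalized area $a$,
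\[
\langle M^p1_A,1_B\rangle\ge a^2-\rho^pa.
\]
It follows that for $0<\epsilon<1$, an element of $\Lambda$ of word length at most $C(1+\log(1/\epsilon))$ moves any given point of the sphere to within $\epsilon$ of any other.

In particular, for each $i\ge1$ there is a loop $\gamma$ of at most $Ci$ active edges with $|A_\gamma z_2-\kappa z_1|\le\kappa^{-i}$. Transport along $\gamma$ takes the height $\kappa^iz_2$ to $\kappa^{i+1}z_1+O(1)$. At bounded cost we then cross $f_1$ to the height $\kappa^{i+1}z_1''$, and return across $f_2$ to the height $\kappa^{i+1}z_2$. So $\kappa^iz_2$ is $Ci^2$--reachable. Since $\tau_{e_2}(z_2)\ne0$, Proposition~\ref{prop:lower}(2) gives $e^{\sqrt n}\preceq\Delta_H^G$.
\end{proof}

\end{document}
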